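\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{axiomS}{Axiom S}

\newcommand{\mk}[1]{\underline{#1}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\type}{\ \mathsf{type}}
\newcommand{\ctx}{\ \mathsf{ctx}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\J}{\mathcal{J}}

\title{Stability of Synthetic Spectra via a \\ Hopf Construction}
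\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riley, Finster and Licata represent spectra in homotopy type theory as the types made contractible by a modality $\natural$. They prove that if wedges of these types agree with products, then pushout squares of them agree with pullback squares. Their proof rests on the Generalised Blakers--Massey Theorem and its dual. We give a short direct proof that uses neither. The hypothesis supplies a partial addition on any span, and a Hopf construction for this addition computes a path space of the pushout. Both implications follow from that one computation. Independently, we shorten the proof that the type theory is sound and complete for its categorical semantics.
\end{abstract}

\tableofcontents

\section*{Introduction}

Homotopy type theory can be used to reason about the $\infty$-topos of parametrised spectra, in which a type is a space with a spectrum over each point. Riley, Finster and Licata~\cite{RFL} add a modality $\natural$ that returns the space, and regard the \emph{reduced} types, those whose space is contractible, as synthetic spectra. Their Axiom~S says that the wedge of two reduced types is their product. Their main homotopical theorem is that this forces stability: \emph{a square of reduced types is a pullback if and only if it is a pushout}. In both statements the data must be \emph{dull}, meaning that they vary only over the space underlying the context.

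The proof in~\cite[Section 4]{RFL} first shows that $\Sigma\Omega E\to E$ is an equivalence and deduces that reduced types are $\infty$-connected. It then computes the fibres of certain diagonals and pushout products, in order to apply the Little Blakers--Massey Theorem and its dual~\cite{ABFJ}. It also relies on a development of $\natural$ as a left-exact modality that preserves pushouts.

In Part~\ref{part:theory} we prove the theorem without these ingredients. Let $F$ and $G$ be the fibres of the two legs of a span $X\leftarrow Z\to Y$. By Axiom~S, the inclusions of $F$ and $G$ in $Z$ extend to an addition $F\times G\to Z$. Just as the multiplication of an H-space gives a fibration over its suspension, this addition gives a fibration over the pushout $P$, with total space the join $F*G$. Axiom~S also makes that join contractible, so we have found the path fibration of $P$. It then remains to compare $P$ with the fourth corner of the square. The only facts we quote are the flattening lemma and elementary properties of equivalences. The modality is used just to see that $F$ and $G$ are reduced and to choose basepoints.

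The other principal result of~\cite{RFL} is that the rules for $\natural$ are sound and complete for categories with families equipped with a bireflector. Part~\ref{part:meta}, which can be read separately, reproves this. One substitution lemma replaces the separate admissibility arguments. Interpreting terms in environments removes the need for telescopes, for semantic weakening and roundtrip morphisms, and for tracking sizes of derivations. We do not revisit the comparison with sequential spectra in~\cite[Section 5]{RFL}.

\paragraph{Related work.}
The type theory, Axiom~S and the stability, soundness and completeness theorems are all from~\cite{RFL}; the theory is developed further in~\cite{Riley}. Our contribution is the proofs.

Proposition~\ref{prop:hopf} is a statement of Blakers--Massey type, and its proof extends the Hopf construction of~\cite[Section 8.5]{HoTT} from suspensions to spans. Presenting a span as a family in two variables, and extending from a wedge to build a family over the pushout, are ideas from the type-theoretic proofs of the Freudenthal and Blakers--Massey theorems~\cite[Section 8.6]{HoTT}, \cite{HFLL}. Those proofs, like that of~\cite{ABFJ}, need codes indexed by paths in the pushout, whereas a family over the pushout itself suffices here. W\"arn~\cite{Warn} obtains Blakers--Massey in another way, by describing path spaces of arbitrary pushouts as sequential colimits. Our addition is a pointed form of a Mal'cev operation. For the one-dimensional relation between Mal'cev spans and pushouts that are pullbacks, see~\cite{Garner}.

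Partial interpretation of raw syntax is due to Streicher~\cite{Streicher} and Hofmann~\cite{Hofmann}, and the version with environments appears in the Initiality Project~\cite{Init}. Deriving structural rules from simultaneous substitution is also a known method~\cite{GM}, and our quantification over context extensions is borrowed from Kripke logical relations. The models and the clauses interpreting $\natural$ are those of~\cite{RFL}.

\part{Theory}\label{part:theory}

\section{The $\natural$ Modality}\label{sec:rules}

We recall the rules that~\cite{RFL} adds to the type theory of~\cite{HoTT}. A variable $x$ can be used plainly or \emph{marked}, as $\mk x$. The expression $\mk t$ is obtained from $t$ by marking all its free variables, and $t$ is \emph{dull} if they are marked already. Substitution satisfies $\mk x[a/x]:\equiv\mk a$. A context may contain marked declarations $\mk x::A$, where $\mk\Gamma\vdash A\type$. Here $\mk\Gamma$ is obtained from $\Gamma$ by replacing each $x:A$ with $\mk x::\mk A$. The rules are:
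\begin{gather*}
\frac{\Gamma\vdash A\type}{\Gamma,x:A,\Gamma'\vdash x:A}\qquad
\frac{\Gamma\vdash A\type}{\Gamma,x:A,\Gamma'\vdash \mk x:\mk A}\qquad
\frac{\mk\Gamma\vdash A\type}{\Gamma,\mk x::A,\Gamma'\vdash \mk x:A}\\[1ex]
\frac{\mk\Gamma\vdash A\type}{\Gamma\vdash\natural A\type}\qquad
\frac{\mk\Gamma\vdash a:A}{\Gamma\vdash a^\natural:\natural A}\qquad
\frac{\Gamma\vdash b:\natural A}{\Gamma\vdash b_\natural:A}\qquad
\frac{\mk\Gamma\vdash a:A}{\Gamma\vdash (a^\natural)_\natural\equiv a:A}\qquad
\frac{\Gamma\vdash b:\natural A}{\Gamma\vdash b\equiv(\mk b_\natural)^\natural:\natural A}
\end{gather*}
Marking preserves typing: from $a:A$ we get $\mk a:\mk A$. In particular, \emph{an inhabited dull type has a dull element}. For dull $E$, define $\eta:E\to\natural E$ and $\varepsilon:\natural E\to E$ by $\eta(x):\equiv\mk x^\natural$ and $\varepsilon(n):\equiv n_\natural$. The rules give
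\begin{equation}\label{eq:retract}
\varepsilon(\eta(x))\equiv\mk x,\qquad \eta(\varepsilon(n))\equiv n,\qquad \eta(\mk x)\equiv\eta(x).
\end{equation}

\section{Reduced Types}

\begin{definition}
A dull type $E$ is \emph{reduced} if $\natural E$ is contractible. Its \emph{canonical point} is the image under $\varepsilon$ of the centre of contraction, taken dull.
\end{definition}

\begin{lemma}\label{lem:dull}
In a dull reduced type $E$, any two dull points are joined by a dull path, and any two dull paths between the same dull points are equal.
\end{lemma}
\begin{proof}
For dull $a,b:E$, contractibility gives $\eta(a)=\eta(b)$. Applying $\varepsilon$ gives a path $a=b$, which we mark.

For arbitrary $x,y:E$ and $p:x=y$, we have $\mk p=\ap_\varepsilon(\ap_\eta(p))$ in the type $\mk x=\mk y$. This holds by path induction, both sides computing to $\refl_{\mk x}$. So a dull path $p$ is determined by $\ap_\eta(p)$, and parallel paths in the contractible type $\natural E$ are equal.
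\end{proof}

\begin{lemma}\label{lem:fibre}
If $f:Z\to X$ is a dull map of dull reduced types and $z_0:Z$ is dull, then $F:\equiv\sum_{z:Z}(f(z)=f(z_0))$ is dull and reduced.
\end{lemma}
\begin{proof}
The type $F$ and its point $u_0:\equiv(z_0,\refl)$ are dull. Let $u\equiv(z,p):F$. Lemma~\ref{lem:dull} gives a dull path $\alpha:\mk z=z_0$, and shows that the dull paths $\ap_f(\alpha)$ and $\mk p$ from $f(\mk z)$ to $f(z_0)$ are equal. These data form a path $\mk u=u_0$ in $F$. Now for any $n:\natural F$, put $u:\equiv\varepsilon(n)$. By~\eqref{eq:retract}, $n\equiv\eta(u)\equiv\eta(\mk u)=\eta(u_0)$.
\end{proof}

\section{Stability}

For pointed types $(A,a_0)$ and $(B,b_0)$, the \emph{wedge inclusion} $\iota_{A,B}:A\vee B\to A\times B$ sends $\inl(a)$ to $(a,b_0)$, sends $\inr(b)$ to $(a_0,b)$, and sends the gluing path to $\refl$.

\begin{axiomS}
If $E$ and $F$ are dull and reduced, with their canonical points, then $\iota_{E,F}$ is an equivalence.
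\end{axiomS}

By Lemma~\ref{lem:dull}, the axiom then holds for any dull basepoints. We set it aside until Theorem~\ref{thm:stable} and work in ordinary homotopy type theory.

A type is \emph{connected} if it is inhabited and any two of its points are merely equal. A family of propositions over a connected type therefore holds everywhere once it holds at one point. We quote the following facts from~\cite{HoTT}.
\begin{itemize}
\item \emph{Flattening} (Lemma 8.5.3). Let $P$ be the pushout of $X\xleftarrow{f}Z\xrightarrow{g}Y$. Families $C_X$ over $X$ and $C_Y$ over $Y$, with equivalences $e_z:C_X(fz)\simeq C_Y(gz)$, define a family $C$ over $P$. It restricts to $C_X$ and $C_Y$, and transport along $\glue(z)$ is $e_z$. Its total space is the pushout of
\[\textstyle \sum_x C_X(x)\longleftarrow\sum_z C_X(fz)\longrightarrow\sum_y C_Y(y),\]
where the legs send $(z,c)$ to $(fz,c)$ and to $(gz,e_z(c))$.
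\item \emph{Path fibrations} (Theorem 5.8.2). If $\sum_w C(w)$ is contractible and $c:C(w_0)$, then transporting $c$ gives equivalences $(w_0=w)\simeq C(w)$.
\item \emph{Equivalences} (Theorems 4.7.7 and 4.6.3). A fibrewise map is an equivalence on total spaces iff it is one on each fibre. A map is an equivalence iff it is a surjective embedding.
\end{itemize}
Recall also that the \emph{join} $A*B$ is the pushout of the projections $A\leftarrow A\times B\to B$.

\begin{lemma}\label{lem:wedge}
Suppose that $\iota_{A,B}$ is an equivalence.
\begin{enumerate}
\item Let $D$ be a family over $A\times B$. Sections $s:\prod_a D(a,b_0)$ and $t:\prod_b D(a_0,b)$ with $s(a_0)=t(b_0)$ extend to a section $d$ of $D$, with $d(a,b_0)=s(a)$ and $d(a_0,b)=t(b)$.
\item The join $A*B$ is contractible.
\item If $A$ and $B$ are the same pointed type, then it is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
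(1) The data define a section of $D\circ\iota_{A,B}$, and precomposition with an equivalence is an equivalence on sections.

(2) Write $j(a,b):\inl(a)=\inr(b)$ for the path constructor. We contract onto $\inr(b_0)$, using $j(a,b_0)$ at $\inl(a)$ and $j(a_0,b)^{-1}\cdot j(a_0,b_0)$ at $\inr(b)$. To complete the induction we need, for all $a$ and $b$,
\[ j(a,b_0)=j(a,b)\cdot j(a_0,b)^{-1}\cdot j(a_0,b_0). \]
When $b$ is $b_0$, cancel the last two factors; when $a$ is $a_0$, cancel the first two. At $(a_0,b_0)$ these are the two cancellation proofs of $u=u\cdot u^{-1}\cdot u$, which agree for every path $u$ by path induction. Now apply (1).

(3) The proposition $(a=b)\to\|a=a_0\|$ holds when either $a$ or $b$ is $a_0$. By (1) it always holds. Take $b:\equiv a$.
\end{proof}

Next comes the Hopf construction. For a family $Q(x,y)$ over $X\times Y$, let $P$ be the pushout of $X\leftarrow\sum_{x,y}Q(x,y)\to Y$, so that $\glue:Q(x,y)\to(\inl(x)=\inr(y))$.

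\begin{proposition}\label{prop:hopf}
Let $q_0:Q(x_0,y_0)$, and use it to point the types
\[\textstyle F:\equiv\sum_x Q(x,y_0)\qquad\text{and}\qquad G:\equiv\sum_y Q(x_0,y).\]
If $F$ and $G$ are connected and $\iota_{F,G}$ is an equivalence, then $\glue:Q(x_0,y_0)\to(\inl(x_0)=\inr(y_0))$ is an equivalence.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:wedge}(1) to the family $((x,q),(y,p))\mapsto Q(x,y)$ over $F\times G$, with the sections $q$ and $p$. We obtain an operation
\[ \mu:Q(x,y_0)\times Q(x_0,y)\to Q(x,y)\qquad\text{with}\qquad \mu(q,q_0)=q\quad\text{and}\quad\mu(q_0,p)=p. \]
That $\mu(q,-):Q(x_0,y)\to Q(x,y)$ is an equivalence for all $y$ is a proposition about $(x,q):F$. It holds at the basepoint, and hence everywhere. Symmetrically, each $\mu(-,p)$ is an equivalence. So for $r:Q(x,y)$, both projections in
\[ Q(x,y_0)\longleftarrow M_r\longrightarrow Q(x_0,y),\qquad M_r:\equiv\textstyle\sum_{q,p}(\mu(q,p)=r), \]
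have contractible fibres. Let $e_r:Q(x,y_0)\simeq Q(x_0,y)$ be the resulting equivalence. By construction, $\mu(q,p)=r$ implies $e_r(q)=p$.

The $e_r$ define a family $C$ over $P$ with $C(\inl(x))\equiv Q(x,y_0)$ and $C(\inr(y))\equiv Q(x_0,y)$. By flattening, and replacing $Q(x,y_0)$ by $M_r$ in the middle term, its total space is the pushout of
\[\textstyle F\longleftarrow\sum_{x,y,r}M_r\longrightarrow G,\]
where the legs return $(x,q)$ and $(y,p)$. Contracting $r$ together with the path $\mu(q,p)=r$ turns this span into $F\leftarrow F\times G\to G$. The total space is thus $F*G$, which is contractible by Lemma~\ref{lem:wedge}(2).

Transporting $q_0:C(\inl(x_0))$ therefore gives an equivalence $(\inl(x_0)=\inr(y_0))\to Q(x_0,y_0)$. It sends $\glue(r)$ to $e_r(q_0)$, which equals $r$ because $\mu(q_0,r)=r$. So $\glue$ is its inverse.
\end{proof}

\begin{proposition}\label{prop:square}
Consider a commutative square with a point $z_0:Z$,
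\[\begin{tikzcd} Z\ar[r,"g"]\ar[d,"f"'] & Y\ar[d,"h"]\\ X\ar[r,"k"'] & W\end{tikzcd}\]
and let $F:\equiv\fib_g(gz_0)$ and $G:\equiv\fib_f(fz_0)$, each pointed by $(z_0,\refl)$. Suppose that $X,Y,W,F,G$ are connected and $\iota_{F,G}$ is an equivalence. Then the square is a pullback iff it is a pushout.
\end{proposition}
\begin{proof}
Taking $Q$ to be the fibres of $(f,g)$, we may assume by univalence that $Z\equiv\sum_{x,y}Q(x,y)$, that $f$ and $g$ are the projections, and that $z_0\equiv(x_0,y_0,q_0)$. Then $F$ and $G$ are equivalent to the pointed types of Proposition~\ref{prop:hopf}. The pushout $P$ is connected, since $X$ and $Y$ are connected and $\glue(q_0)$ links them.

Let $c:P\to W$ be the induced map. The homotopy filling the square is a family of maps $H_{x,y}$, and these factor as
\[ Q(x,y)\xrightarrow{\ \glue\ }(\inl(x)=\inr(y))\xrightarrow{\ \ap_c\ }(kx=hy). \]
The gap map $Z\to X\times_W Y$ is the total map of $H$. Hence
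\begin{align*}
\text{the square is a pullback}
&\iff \text{every $H_{x,y}$ is an equivalence}\\
&\iff \text{$H_{x_0,y_0}$ is an equivalence} &&\text{($X$, $Y$ connected)}\\
&\iff \text{$\ap_c$ is an equivalence on $\inl(x_0)=\inr(y_0)$} &&\text{(Proposition~\ref{prop:hopf})}\\
&\iff \text{$c$ is an embedding} &&\text{($P$ connected)}\\
&\iff \text{$c$ is an equivalence} &&\text{($W$ connected).}
\end{align*}
The last condition says that the square is a pushout.
\end{proof}

\begin{theorem}[Stability]\label{thm:stable}
Assume Axiom~S. A dull commutative square of reduced types is a pullback iff it is a pushout.
\end{theorem}
\begin{proof}
Let $z_0$ be the canonical point of $Z$. The fibres $F$ and $G$ are dull and reduced by Lemma~\ref{lem:fibre}, and their basepoints are dull, so $\iota_{F,G}$ is an equivalence. Every dull reduced type is connected, by Axiom~S and Lemma~\ref{lem:wedge}(3). Proposition~\ref{prop:square} applies.
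\end{proof}

\begin{corollary}
Assume Axiom~S. For dull reduced $E$, the counit $\Sigma\Omega E\to E$ and the unit $E\to\Omega\Sigma E$ are equivalences.
\end{corollary}
\begin{proof}
The type $1$ is reduced by~\eqref{eq:retract}, so $\Omega E$ is reduced by Lemma~\ref{lem:fibre}. The pullback square defining $\Omega E$ is therefore a pushout, which is the first claim. Proposition~\ref{prop:hopf}, with $X\equiv Y\equiv 1$ and $Q\equiv E$, says that the meridian map $E\to(\mathsf n=\mathsf s)$ is an equivalence. The unit is this map followed by concatenation with a fixed path.
\end{proof}

\part{Metatheory}\label{part:meta}

\section{Admissible Rules}\label{sec:syntax}

We use the fully annotated calculus of~\cite[Section 6]{RFL}, on raw syntax up to renaming of bound variables. It has the rules of Section~\ref{sec:rules}, the usual rules for $\Pi$ with $\beta$ and $\eta$, conversion, and rules making $\equiv$ a congruence. As there, $\Pi$ stands in for the ordinary type formers. Constructors are annotated with their types, as in $a^\natural_A$ and $b_\natural^A$, and each rule has a typing premise for each metavariable. In particular, a rule with a premise over $\Gamma,x:A$ also has the premise $\Gamma\vdash A\type$. Derivations of $\Gamma\vdash\J$ do not check that $\Gamma$ is well formed.

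A \emph{substitution} $\sigma$ assigns raw terms to variables. It acts by $x[\sigma]:=\sigma x$ and $\mk x[\sigma]:=\mk{\sigma x}$, and commutes with all constructors, fixing bound variables. We write $\mk\sigma$ for $x\mapsto\mk{\sigma x}$ and $\sigma[\tau]$ for $x\mapsto(\sigma x)[\tau]$. For a set $S$ of variables, $t^S$ marks the free occurrences in $t$ of members of $S$.

\begin{lemma}\label{lem:raw}
On raw syntax, $\mk{t[\sigma]}=t[\mk\sigma]=\mk t[\sigma]$ and $t[\sigma][\tau]=t[\sigma[\tau]]$. If $\mk\Gamma\vdash\J$ is derivable, then $\J$ is dull.
\end{lemma}
\begin{proof}
Induction on $t$ gives $(t[\sigma])^S=t[x\mapsto(\sigma x)^S]$ and $t^S[\sigma]=t[\sigma']$, where $\sigma'$ is $\mk\sigma$ on $S$ and $\sigma$ elsewhere. Taking $S$ to contain all free variables gives the first two equations. The third follows by induction, using these in the case $t=\mk x$. Finally, induction on derivations shows that a variable declared marked is only used marked: only the first variable rule introduces an unmarked use, and no premise unmarks a declaration.
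\end{proof}

\begin{definition}\label{def:typed}
We write $\sigma:\Delta\to\Gamma$ if, for every raw list $\Theta$ of fresh declarations,
\begin{enumerate}
\item $\Delta,\Theta\vdash\sigma x:A[\sigma]$ for each $x:A$ in $\Gamma$; and
\item both $\Delta,\Theta$ and $\mk\Delta,\Theta$ prove $\mk\sigma x:A[\mk\sigma]$, for each $x:A$ or $\mk x::A$ in $\Gamma$.
\end{enumerate}
For two such substitutions, $\sigma\approx\sigma'$ means that the same conditions hold with the equations $\sigma x\equiv\sigma'x$ and $\mk\sigma x\equiv\mk{\sigma'}x$ in place of the terms.
\end{definition}

It is immediate from Lemma~\ref{lem:raw} that $\sigma:\Delta\to\Gamma$ implies
\begin{equation}\label{eq:closure}
\sigma:(\Delta,\Theta)\to\Gamma,\qquad \sigma:\Delta\to\mk\Gamma,\qquad \sigma:\mk\Delta\to\mk\Gamma,\qquad \mk\sigma:\Delta\to\Gamma,\qquad \mk\sigma:\mk\Delta\to\Gamma,
\end{equation}
and likewise for $\approx$. Moreover, if $\Delta\vdash A[\sigma]\type$ and $\mk\Delta\vdash A[\mk\sigma]\type$, then
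\begin{equation}\label{eq:lift}
(\sigma,x/x):(\Delta,x:A[\sigma])\to(\Gamma,x:A).
\end{equation}
Indeed, the three judgements required of $x$ are the conclusions of the three variable rules.

\begin{lemma}[Substitution]\label{lem:subst}
Let $\sigma:\Delta\to\Gamma$. If $\Gamma\vdash\J$, then $\Delta\vdash\J[\sigma]$. If also $\sigma\approx\sigma'$, then $\Gamma\vdash A\type$ implies $\Delta\vdash A[\sigma]\equiv A[\sigma']$, and $\Gamma\vdash a:A$ implies $\Delta\vdash a[\sigma]\equiv a[\sigma']:A[\sigma]$.
\end{lemma}
\begin{proof}
We use induction on the derivation, for all substitutions at once. The variable rules hold by Definition~\ref{def:typed}; in the third rule, $A$ is dull, so $A[\sigma]=A[\mk\sigma]$.

For any other rule, we substitute in the premises and reapply the rule, using Lemma~\ref{lem:raw} to identify the conclusion. For a premise over $\mk\Gamma$, use $\sigma:\mk\Delta\to\mk\Gamma$. For a premise over $\Gamma,x:A$, use~\eqref{eq:lift}. Its hypotheses are the inductive hypothesis for $\Gamma\vdash A\type$, at $\sigma$ and at $\mk\sigma:\mk\Delta\to\Gamma$.

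The second claim follows by the same induction, applying the congruence rule of each constructor. Under a binder we need $(\sigma,x/x)\approx(\sigma',x/x)$ out of $\Delta,x:A[\sigma]$. For this, convert the types of $x$ and $\mk x$ along $A[\sigma]\equiv A[\sigma']$ and $A[\mk\sigma]\equiv A[\mk{\sigma'}]$. By~\eqref{eq:closure}, the inductive hypothesis provides these equations in each context required.
\end{proof}

\begin{corollary}\label{cor:admissible}
Let $\Delta\ctx$. Then $\mk\Delta\ctx$ and $\id:\Delta\to\Delta$. Consequently:
\begin{enumerate}
\item $\Delta\vdash\J$ implies $\Delta,\Theta\vdash\J$, as well as $\Delta,\Theta\vdash\mk\J$ and $\mk\Delta,\Theta\vdash\mk\J$;
\item $\mk\Delta\vdash\J$ implies $\Delta\vdash\J$;
\item to check $\sigma:\Delta\to\Gamma$, it suffices that $\Delta\vdash\sigma x:A[\sigma]$ for each $x:A$ in $\Gamma$ and $\Delta\vdash\mk\sigma x:A[\mk\sigma]$ for each $\mk x::A$ in $\Gamma$, and similarly for $\approx$.
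\end{enumerate}
\end{corollary}
\begin{proof}
Induct on $\Delta\ctx$. To extend $\Delta$ by $x:A$, apply Lemma~\ref{lem:subst} to $\mk\id:\mk\Delta\to\Delta$ to get $\mk\Delta\vdash\mk A\type$, and use~\eqref{eq:lift}. To extend it by $\mk x::A$, use the third variable rule. In both cases the marked context is well formed by the rule for marked extension. Parts (1) and (2) are now Lemma~\ref{lem:subst} for the substitutions obtained from $\id$ by~\eqref{eq:closure}, and (3) follows from (1).
\end{proof}

Substitution for one variable and conversion of contexts are further instances of Lemma~\ref{lem:subst}, by (3). With these rules and the typing premises, induction on derivations shows that over a well-formed context every term has a well-formed type and both sides of every equation are well typed.

\section{Categorical Semantics}

\subsection{Models}

For a category with families (CwF)~\cite{Hofmann}, we write $\Ty(X)$ for the families over an object $X$ and $\Tm(X,A)$ for the elements of $A$. Reindexing is written $[\theta]$, and the comprehension $X.A$ has projection $\pp$, generic element $\qq$ and pairing $(\theta,a)$. We assume the usual $\Pi$-structure, stable under reindexing.

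\begin{definition}[\cite{RFL}]
A \emph{CwF with a bireflector} (CwB) has the following further structure.
\begin{itemize}
\item An endofunctor $N$ preserving the terminal object, with operations $NA\in\Ty(NX)$ and $Na\in\Tm(NX,NA)$ that commute with reindexing, such that each $(N\pp,N\qq):N(X.A)\to NX.NA$ is invertible.
\item Natural transformations $\eta:\id\Rightarrow N$ and $\varepsilon:N\Rightarrow\id$ with $\eta\varepsilon=\id$.
\end{itemize}
\end{definition}

Put $\rho:=\varepsilon\eta$. This is a natural idempotent with $\eta\rho=\eta$ and $\rho\varepsilon=\varepsilon$. Call a family or element \emph{fixed} if reindexing along $\rho$ leaves it unchanged. Define
\[ \natural A:=(NA)[\eta]\qquad\text{and}\qquad a^\natural:=(Na)[\eta]. \]
Both operations commute with reindexing, by naturality of $\eta$. Their values are fixed, since $\eta\rho=\eta$. In particular, $\natural(A[\rho])=\natural A$ and $(a[\rho])^\natural=a^\natural$.

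\begin{lemma}\label{lem:elim}
For each $b\in\Tm(X,\natural A)$ there is a unique fixed $t\in\Tm(X,A[\rho])$ with $t^\natural=b$.
\end{lemma}
\begin{proof}
There is a unique $\beta:X\to N(X.A)$ with $N\pp\circ\beta=\eta$ and $N\qq[\beta]=b$. Put $t:=\qq[\varepsilon\beta]$. Its family is $A[\rho]$, because $\pp\varepsilon\beta=\varepsilon\circ N\pp\circ\beta=\rho$. It is fixed, because $\varepsilon\beta\rho=\rho\varepsilon\beta=\varepsilon\beta$. Also $t^\natural=\qq^\natural[\varepsilon\beta]=N\qq[\eta\varepsilon\beta]=b$.

Given any solution $t'$, let $s:=(\rho,t'):X\to X.A$. Then $N\pp\circ\eta s=\eta\rho=\eta$ and $N\qq[\eta s]=t'^\natural=b$, so $\eta s=\beta$. Hence $t=\qq[\rho s]=\qq[s\rho]=t'[\rho]=t'$.
\end{proof}

We write $b_\natural$ for this element, leaving $A$ implicit. By uniqueness it commutes with reindexing, and we have
\begin{equation}\label{eq:laws}
(a^\natural)_\natural=a[\rho],\qquad (b_\natural)^\natural=b=b[\rho].
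\end{equation}

\subsection{Interpretation of Syntax}

An \emph{environment} $e$ over $X$ assigns to each variable in scope a family over $X$ and an element of it. Environments are reindexed pointwise. We define a partial value $\den t_e$ by recursion on raw syntax:
\begin{gather*}
\den x_e:=e(x),\qquad \den{\mk x}_e:=e(x)[\rho],\qquad \den{\natural A}_e:=\natural\den A_e,\qquad \den{a^\natural_A}_e:=(\den a_e)^\natural,\qquad \den{b_\natural^A}_e:=(\den b_e)_\natural,\\
\den{\Pi x{:}A.B}_e:=\Pi(\den A_e,\den B_{e^+}),\qquad\text{where } e^+:=(e[\pp],x\mapsto\qq)\text{ over }X.\den A_e.
\end{gather*}
Abstraction and application are likewise sent to their semantic counterparts. A clause is defined when all subexpressions, including annotations, have values, and the elements among them lie in the families prescribed by the annotations. The value $\den t_e$ depends only on the restriction of $e$ to the free variables of $t$.

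\begin{lemma}\label{lem:env}
In each equation, if the right side is defined, then so is the left and they are equal:
\[ \text{(a) }\ \den t_{e[\theta]}=\den t_e[\theta],\qquad \text{(b) }\ \den{\mk t}_e=\den t_e[\rho],\qquad \text{(c) }\ \den{t[a/x]}_e=\den t_{(e,\,x\mapsto\den a_e)}. \]
In particular, the value of a dull expression is fixed.
\end{lemma}
\begin{proof}
Each part is an induction on $t$.

(a) Every semantic operation commutes with reindexing. For $\mk x$ this is naturality of $\rho$. Under a binder, use $(e[\theta])^+=e^+[(\theta\pp,\qq)]$.

(b) Let $e^S$ reindex along $\rho$ just the values of the variables in $S$. Then $\den{t^S}_e=\den t_{e^S}$, either side being defined when the other is. At variables this uses $\rho\rho=\rho$, and under a binder it uses $(e^+)^S=(e^S)^+$, which holds by naturality of $\rho$. Take $S$ to be the whole scope and apply (a).

(c) The case $t=\mk x$ is (b). Under a binder, $\den a_{e^+}=\den a_e[\pp]$ by (a). The other cases are immediate.
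\end{proof}

Write $e\models\Gamma$ if $e(x)$ has family $\den A_e$ for each $x:A$ in $\Gamma$, and $e(x)[\rho]$ has family $\den A_e$ for each $\mk x::A$ in $\Gamma$. By Lemma~\ref{lem:env}, $e\models\Gamma$ implies the following:
\begin{itemize}
\item $e[\theta]\models\Gamma$;
\item $e^+\models\Gamma,x:A$, whenever $\den A_e$ is defined;
\item $e\models\mk\Gamma$.
\end{itemize}
The last point is what shortens the proof: one environment serves for both $\Gamma$ and $\mk\Gamma$.

Each raw context is assigned, partially, an object $\den\Gamma$ and an environment $e_\Gamma$ over it. The empty context gets the terminal object. With $T:=\den A_{e_\Gamma}$, we set
\begin{align*}
\den{\Gamma,x:A}&:=\den\Gamma.T, & e_{\Gamma,x:A}&:=e_\Gamma^+,\\
\den{\Gamma,\mk x::A}&:=\den\Gamma.\natural T, & e_{\Gamma,\mk x::A}&:=(e_\Gamma[\pp],x\mapsto\qq_\natural),
\end{align*}
requiring $A$ to be dull in the second line. There $T$ is fixed, so $\qq_\natural$ is a fixed element of $T[\pp]$. Thus $e_\Gamma\models\Gamma$ whenever it is defined. Finally, put $\den{\Gamma\vdash t}:=\den t_{e_\Gamma}$.

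Say that $\J$ \emph{holds at} $e$ if all its expressions have values at $e$, its terms lie in the value of its type, and, for an equation, the two sides have the same value.

\begin{theorem}[Soundness]
In any CwB, if $\Gamma\ctx$, then $\den\Gamma$ is defined, and judgementally equal contexts have the same interpretation. If $\den\Gamma$ is defined and $\Gamma\vdash\J$, then $\J$ holds at $e_\Gamma$.
\end{theorem}
\begin{proof}
We show by induction on $\Gamma\vdash\J$ that $\J$ holds at every $e\models\Gamma$.

The variable rules hold by the definition of $\models$, together with Lemma~\ref{lem:env}(b) for the second rule. Conversion and the congruence rules are immediate.

In the rules for $\natural$, the premises over $\mk\Gamma$ hold at the same $e$. Their subjects are dull by Lemma~\ref{lem:raw}, and so have fixed values. Formation and introduction follow at once. In elimination, $\den b_\natural$ has family $\den A[\rho]=\den A$. The two equations follow from~\eqref{eq:laws}:
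\[ \den{(a^\natural)_\natural}=\den a[\rho]=\den a,\qquad \den{(\mk b_\natural)^\natural}=\den b[\rho]=\den b. \]

In the rules for $\Pi$, the premises over $\Gamma,x:A$ hold at $e^+$. Parts (a) and (c) of Lemma~\ref{lem:env} give $\den{t[a/x]}_e=\den t_{e^+}[(\id,\den a_e)]$, and $\den f_{e^+}=\den f_e[\pp]$ when $x$ is not free in $f$. With these identifications, each rule is the corresponding law of the $\Pi$-structure.

The claims about contexts now follow by induction on their length, since $e_\Gamma$ satisfies both $\Gamma$ and $\mk\Gamma$.
\end{proof}

\subsection{Syntactic Category}

\begin{theorem}[Completeness]
The term model is a CwB.
\end{theorem}
\begin{proof}
The objects are the well-formed contexts, and the families and elements are the types and terms, all up to judgemental equality. The morphisms are the $\sigma:\Delta\to\Gamma$ up to $\approx$. Composition and reindexing are well defined by Lemma~\ref{lem:subst} and Corollary~\ref{cor:admissible}, and their laws hold on raw syntax. By Corollary~\ref{cor:admissible}(3), the empty context is terminal and $\Gamma,x:A$ is a comprehension. The rules for $\Pi$ give a $\Pi$-structure.

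As in~\cite{RFL}, set
\[ N\Gamma:=\mk\Gamma,\qquad N\sigma:=\mk\sigma,\qquad NA:=\natural\mk A,\qquad Na:=\mk a^\natural. \]
These are well defined by~\eqref{eq:closure} and Corollary~\ref{cor:admissible}. They respect composition and reindexing by Lemma~\ref{lem:raw}. Identities are preserved because $\mk\id\approx\id$ on $\mk\Gamma$, where only marked components are compared. The empty context is sent to itself.

Let both $\eta:\Gamma\to\mk\Gamma$ and $\varepsilon:\mk\Gamma\to\Gamma$ be $\mk\id$. In each naturality square for $\sigma$, both composites are $\mk\sigma$. Also $\eta\varepsilon=\mk\id\approx\id$.

Finally, the comparison map is $(\mk\id,\mk x^\natural/y):(\mk\Gamma,\mk x::\mk A)\to(\mk\Gamma,y:\natural\mk A)$. It has inverse $(\mk\id,\mk y_\natural/x)$, since $(\mk x^\natural)_\natural\equiv\mk x$ and $(\mk y_\natural)^\natural\equiv y$.
\end{proof}

\section{Future Work}

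These proofs have not been checked by computer. Lemma~\ref{lem:wedge} and Propositions~\ref{prop:hopf} and~\ref{prop:square} do not mention $\natural$, so they could be formalised in an unmodified proof assistant. For stability, only the two lemmas on reduced types and the final application of Axiom~S would need support for marked variables.

\end{document}
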